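# Short proofs of the theorems on Sylow orbits in 2-transitive and primitive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bamberg, Bors, Devillers, Giudici, Praeger and Royle classified the finite 2-transitive groups in which all orbits of a Sylow $p$-subgroup have the same length, and described the primitive groups with this property. We give shorter proofs of both theorems. The first rests on one counting inequality and a few orbit lengths, and needs neither a computer nor Praeger's theorem on Sylow orbits of length $p$. The second is a direct argument that does not use the classification of finite simple groups.

## 1. Introduction

All groups are finite, $p$ is a prime, and $a_p$ denotes the largest power of $p$ dividing the integer $a\ne0$. A group $G$ acting on $\Omega$ has *Property* $(*)_p$ if $P_\omega$ is a Sylow $p$-subgroup of $G_\omega$ for every $\omega\in\Omega$ and every Sylow $p$-subgroup $P$ of $G$.

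### Known results

Tornier [10] met this property in work on Burger–Mozes groups, and determined when $A_n$ and $S_n$ have it. Praeger [9] had treated the 2-transitive groups of degree $n$ with $n_p=p$. As a condition on the subgroup $G_\omega$, the property goes back to Kegel [7], and was studied in simple groups by Kleidman [8] and by Guralnick, Kleidman and Lyons [6].

The following are Theorems 1.5, 1.3 and 1.2 of Bamberg, Bors, Devillers, Giudici, Praeger and Royle [2]. The first two are the main results of that paper. The third is included for completeness.

**Theorem A.** *Let $G$ be a 2-transitive permutation group of degree $n$, and let $p$ divide $n$. Then $G$ has $(*)_p$ if and only if one of the following holds:*

- (a) *$pn_p>n$;*
- (b) *$p\nmid|G_\omega|$;*
- (c) *$G=A_5$, $n=6$, $p=2$;*
- (d) *$G=M_{11}$, $n=12$, $p=3$;*
- (e) *$G=\mathrm{P\Gamma L}_2(8)$, $n=28$, $p=2$.*

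**Theorem B.** *Let $G$ be a primitive permutation group on $\Omega$ with $(*)_p$, where $p$ divides $|\Omega|$. Then one of the following holds:*

1. *$G$ is almost simple;*
2. *$G$ is affine and $|\Omega|$ is a power of $p$;*
3. *$\Omega=\Delta^k$ with $k\ge2$, and $G\le H\wr K$ in product action. Here $H$ is almost simple and primitive on $\Delta$ with $(*)_p$, $K\le S_k$, and either $p\nmid|K|$ or $|\Delta|$ is a power of $p$.*

*Conversely, every primitive group as in 2 or 3 has $(*)_p$.*

**Theorem C.** *Let $G$ be transitive with block system $\mathcal B$, and let $B\in\mathcal B$. If $G_B^B$ and $G^{\mathcal B}$ have $(*)_p$, then so does $G$. If $G$ has $(*)_p$, then so does $G_B^B$, but $G^{\mathcal B}$ need not.*

### What is new

The contribution here is the proofs. The only earlier complete proofs I know are those in [2], which compare as follows.

| Step | In [2] | Here |
|---|---|---|
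| $n_p=p$ | Quotes Praeger's theorem | No separate treatment |
| Field automorphisms | Two technical lemmas and five separate arguments | One inequality for all four families |
| Other primes for $\mathrm{PSL}_d(q)$, $d\ge3$ | Several cases and subcases | One orbit length |
| Isolated 2-transitive groups | Computer | By hand |
| Theorem B | O'Nan–Scott theorem and six lemmas | One direct argument |

As in [2], Theorem A uses the list of 2-transitive groups [3, Table 7.4], and so depends on the classification of finite simple groups. We also use standard descriptions of the listed groups, stated where needed, and the elementary "lifting the exponent" formula

$$
(z^b-1)_p=b_p\,(z-1)_p. \tag{LTE}
$$

This holds for $b\ge1$ and integers $z\neq1$ with $z\equiv1\pmod p$, provided that $z\equiv1\pmod4$ when $p=2$.

No result of [2] or [6–10] is assumed. Lemmas 1 and 3 are essentially in [2], and the first assertion of Lemma 1 is classical [11, §3]. We reprove them. The idea of testing Kegel's condition by counting fixed points appears in [8].

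## 2. Two tests

Throughout, $G$ acts transitively on $\Omega$, and

$$n=|\Omega|,\qquad m=n_p .$$

**Lemma 1.** *Every orbit of a Sylow $p$-subgroup of $G$ has length divisible by $m$. Moreover, the following are equivalent:*

- (i) *$G$ has $(*)_p$;*
- (ii) *every orbit of every $p$-subgroup of $G$ has length at most $m$;*
- (iii) *no subgroup of $G$ has an orbit of length divisible by $pm$.*

*Proof.* For a Sylow $p$-subgroup $P$ we have $|\omega^P|=m\cdot|G_\omega|_p/|P_\omega|$. This gives the first assertion and the equivalence of (i) and (ii). Clearly (iii) implies (ii). For the converse, apply the first assertion to a subgroup acting on one of its orbits. ∎

In particular, $(*)_p$ depends only on the induced permutation group, and it passes to transitive subgroups. A permutation group with $(*)_p$ has no element of order $pm$.

**Lemma 2.** *Suppose that $G$ has $(*)_p$, that $p$ divides $|G_\omega|$, and that every element of order $p$ fixes at most $f$ points. Then*

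$$
n\le f\,\frac{pm-1}{p-1}. \tag{1}
$$

*If, in addition, $G$ has a transitive subgroup $T$ with $p\nmid|T_\omega|$, then*

$$
n\le fm. \tag{2}
$$

*Proof.* Take a subgroup $R$ of order $pm$. By Lemma 1 it has no regular orbit, so every point is fixed by a subgroup of $R$ of order $p$. There are at most $(pm-1)/(p-1)$ such subgroups, which gives (1).

For (2), a Sylow $p$-subgroup $S$ of $T$ is semiregular of order $m$. Choose $R$ to contain $S$. A subgroup of order $p$ that fixes a point meets $S$ trivially, and $R$ has at most $(pm-m)/(p-1)=m$ of these. ∎

## 3. Proof of Theorem A

### 3.1. Sufficiency

Condition (a) implies $(*)_p$ by Lemma 1, and (b) implies it by definition.

In each of (c)–(e), a Sylow $p$-subgroup $P$ is elementary abelian of order $pm$, and all subgroups of order $p$ in $G$ are conjugate [4]. Since $|G_\omega|_p=p$, each subgroup $X\le P$ of order $p$ is the stabiliser in $P$ of some point. The $P$-orbit of that point has length $m$. As $P$ is abelian, different subgroups $X$ give different orbits.

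In the three cases we obtain 3 orbits of length 2, 4 orbits of length 3, and 7 orbits of length 4. These exhaust $\Omega$, so $(*)_p$ holds. Note that all three groups attain equality in (1), with $f=m$.

### 3.2. Necessity: first reductions

For the rest of Section 3, assume that $G$ is 2-transitive with $(*)_p$, that $p\mid n$, and that (a) and (b) fail. Thus

$$
n>pm,\qquad p\mid |G_\omega|. \tag{3}
$$

We must reach one of (c)–(e).

The degree is not a prime power, so $G$ is not affine. Also $G$ does not contain $A_n$, whose subgroup $A_{pm}$ has an orbit of length $pm$. By the classification of 2-transitive groups, the socle $T$ of $G$ and its action are among those listed in §§3.3–3.5.

### 3.3. Linear, unitary, Suzuki and Ree groups

Here $T\le G\le L\rtimes\Phi$, where $L$ is given in the table and $\Phi$ is the automorphism group of the coordinate field. That field is $\mathbb F_q$, or $\mathbb F_{q^2}$ in the unitary case. The degree is a polynomial $\nu(q)$, and $|L_\omega|$ is $h$ times a power of $q$. See [5, §7.7] for these actions.

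| $T$ | $L$ | Index of $T$ in $L$ | $n=\nu(q)$ | $h$ |
|---|---|---|---|---|
| $\mathrm{PSL}_d(q)$, $d\ge2$ | $\mathrm{PGL}_d(q)$ | $\gcd(d,q-1)$ | $\frac{q^d-1}{q-1}$ | $\prod_{i=1}^{d-1}(q^i-1)$ |
| $\mathrm{PSU}_3(q)$, $q\ge3$ | $\mathrm{PGU}_3(q)$ | $\gcd(3,q+1)$ | $q^3+1$ | $q^2-1$ |
| $\mathrm{Sz}(q)$, $q=2^{2s+1}\ge8$ | $T$ | $1$ | $q^2+1$ | $q-1$ |
| $\mathrm{Ree}(q)$, $q=3^{2s+1}\ge27$ | $T$ | $1$ | $q^3+1$ | $q-1$ |

In the standard coordinates, $\Phi$ acts coordinatewise and fixes a point, which we take to be $\omega$. If $\Phi$ has an element of odd prime order $p$, then $q=r^p$ and this element fixes exactly $\nu(r)$ points, namely those defined over its fixed field.

Since $n\equiv1\pmod q$, we have $p\nmid q$.

#### Case I: $p\nmid h$

We treat the four families together. As $p\nmid q(q-1)$, the prime $p$ is odd. As $p\nmid|L_\omega|$, the group $\Phi$ contains a Sylow $p$-subgroup of $(L\Phi)_\omega=L_\omega\Phi$, and this subgroup is nontrivial by (3). Hence $q=r^p$. By Sylow's theorem, every element of order $p$ that fixes a point is conjugate in $L\Phi$ to an element of $\Phi$. It therefore fixes exactly $f=\nu(r)$ points.

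We have $r\equiv q\pmod p$. Apply (LTE) with $b=p$, taking $z=r^d$ in the linear case (where $p\nmid r-1$), and $z=-r^2$ or $-r^3$ in the others. This gives $p\mid f$ and $m=pf_p$. So (2) yields

$$
n\le pf^2. \tag{4}
$$

Put $u=r^{\deg\nu}$. Then $n>u^p$ and $p\le f<2u$, so (4) gives $u^{p-2}<4p$. If $p\ge5$, then $u\ge3$ and $3^{p-2}<4p$, which is false.

Thus $p=3$. Since $3\nmid q$, we have $3\mid q^2-1$ and $3\nmid q^2+1$, and the table leaves only $T=\mathrm{PSL}_2(q)$. Now (4) reads $r^3+1\le3(r+1)^2$, so $r\le4$. As $3\mid r+1$, we get $r=2$ and $n=9$, contrary to (3).

#### Case II: $p\mid h$

This does not occur for Suzuki groups, where $\gcd(n,h)=1$.

**Ree groups.** Here $\gcd(n,h)=2$ and $q\equiv3\pmod8$, so $p=2$ and $m=4$. Since $|\Phi|$ is odd, all involutions of $G$ lie in $T$, and each fixes $q+1$ points [1, §3]. Then (1) gives $q^3+1\le7(q+1)$, which is false for $q>3$.

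**$\mathrm{PSL}_2(q)$.** Here $p=2$, and a nonidentity element of $L$ fixes at most two points.

If $q\equiv3\pmod4$, then $|\Phi|$ and $|T_\omega|$ are odd. So (2) gives $n\le2m$, contrary to (3).

If $q\equiv1\pmod4$, then $m=2$ and $|T_\omega|$ is even. Applying (1) to $T$ gives $n\le6$, so $q=5$. Since $\mathrm{PGL}_2(5)$ has an element of order 4, we have $G=T$. This is (c).

**$\mathrm{PSL}_d(q)$ with $d\ge3$.** There is a proper divisor $e$ of $d$ such that $z=q^e$ satisfies the hypothesis of (LTE). Indeed, if $p$ is odd, choose $1\le i<d$ with $p\mid q^i-1$ and take $e=\gcd(i,d)$. If $p=2$, then $q$ is odd and $d\equiv n\equiv0\pmod 2$, so we may take $e=2$.

Put $b=d/e\ge2$, and write $\mathbb F_q^d=V_1\oplus\dots\oplus V_b$ with all summands of dimension $e$. Let $X$ be the set of points $\langle v\rangle$ such that $v$ has exactly two nonzero components. The group $W=\mathrm{GL}_e(q)\wr S_b$ is transitive on $X$. The stabiliser of such a $v$ in $W$ contains elements of every determinant: extend its two components to a basis adapted to the decomposition, and scale a third basis vector. Hence $X$ is also an orbit of $W\cap\mathrm{SL}_d(q)$. Now

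$$
|X|=\binom b2\frac{(z-1)^2}{q-1}
   =n\cdot\frac{b(z-1)}{z^b-1}\cdot\frac{(b-1)(z-1)}2 .
$$

The middle factor has $p$-adic valuation zero by (LTE), and the last has positive valuation. So $pm$ divides $|X|$, contrary to Lemma 1.

**$\mathrm{PSU}_3(q)$.** Here $p$ divides $\gcd(n,h)=q+1$. We shall apply (1) to $G\cap L$, so we first check that $p$ divides $|(G\cap L)_\omega|$. This is clear if $p\mid|T_\omega|$. Otherwise $p=3$ and $9\nmid q+1$. Then $q$ is not a cube, so $3\nmid|\Phi|$, and the claim follows from (3).

The fixed points of a nonidentity projectivity of a plane come from its eigenspaces, so all but at most one of them lie on a line. A line contains at most $q+1$ points of $\Omega$, the set of isotropic points. An element of order $p$ in $L$ therefore fixes at most $q+2$ points of $\Omega$. The number is divisible by $p$, so it is at most $q+1$. Thus (1) gives

$$
q^2-q+1\le\frac{pm-1}{p-1}. \tag{5}
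$$

Suppose $p\ne3$. Since $q^2-q+1\equiv3\pmod p$, we have $m=(q+1)_p$. The right side of (5) is then at most $2m-1\le2q+1$. This forces $q=3$, $p=2$ and $m=4$. But $\mathrm{PSU}_3(3)$ has an element of order 8.

Suppose $p=3$. Then $m=3(q+1)_3$ by (LTE). For $q=5$, (5) reads $21\le13$. For $q\ge8$, its left side exceeds $5(q+1)$ and its right side does not. Both cases are impossible.

### 3.4. Symplectic groups

For $\varepsilon=\pm1$, let $\Omega_d^\varepsilon$ be the set of quadratic forms of type $\varepsilon$ that polarise to a fixed symplectic form on $\mathbb F_2^{2d}$. The group $\mathrm{Sp}_{2d}(2)$ acts transitively on this set, and faithfully if $d\ge2$. Types multiply under orthogonal sums. The degree and the order of a point stabiliser are

$$
|\Omega_d^\varepsilon|=2^{d-1}(2^d+\varepsilon),\qquad
|\mathrm O^\varepsilon_{2d}(2)|=2^{d(d-1)+1}(2^d-\varepsilon)\prod_{i=1}^{d-1}(4^i-1).
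$$

We must exclude $G=\mathrm{Sp}_{2d}(2)$ acting on $\Omega=\Omega_d^\varepsilon$, for $d\ge3$.

**Suppose $p=2$.** Each $Q\in\Omega$ takes the value 1 on $2^{d-1}(2^d-\varepsilon)$ vectors, and $G_Q$ is transitive on these by Witt's theorem. Hence, for $v\ne0$, the set $\{Q\in\Omega:Q(v)=1\}$ is a $G_v$-orbit. By double counting, its length is

$$
\frac{n\cdot2^{d-1}(2^d-\varepsilon)}{4^d-1}=4^{d-1}.
$$

This is divisible by $2m=2^d$, contrary to Lemma 1.

**Suppose $p$ is odd.** Then $p\mid2^d+\varepsilon$, so (3) gives $p\mid4^i-1$ for some $1\le i<d$. Put $e=\gcd(i,d)$ and $b=d/e\ge2$. Then $p\mid 4^e-1$, so $p\mid2^e+\delta$ for some sign $\delta$. Let $c=(2^e+\delta)_p$. By (LTE) and by reduction of $2^d$ modulo $p$, respectively,

$$
m=(4^d-1)_p=c\,b_p,\qquad \varepsilon=-(-\delta)^b.
$$

Decompose the space orthogonally into $b$ nondegenerate summands of dimension $2e$. By the second identity, a form lies in $\Omega$ exactly when an odd number of its restrictions to the summands have type $\delta$.

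If $b\ge3$, the forms with exactly three restrictions of type $\delta$ make up an orbit of $\mathrm{Sp}_{2e}(2)\wr S_b$. Its length is divisible by $\binom b3c^3$. Since $6_p\le p\le c$, it is divisible by $b_pc^2$, and so by $pm$.

If $b=2$, then $e\ge2$ and $m=c$. Let $S$ be a Sylow $p$-subgroup of $\mathrm{Sp}_{2e}(2)$. Take any $Q_1\in\Omega_e^\delta$, and take $Q_2\in\Omega_e^{-\delta}$ not fixed by $S$. The $S$-orbit of $Q_1$ has length divisible by $c$, by Lemma 1. So the $(S\times S)$-orbit of $Q_1\oplus Q_2$ has length divisible by $cp=pm$.

Both cases contradict Lemma 1.

### 3.5. The isolated groups

The remaining socles, with their degrees in brackets, are

$$
\mathrm{PSL}_2(11)\,[11],\quad M_{11}\,[11,12],\quad M_{12}\,[12],\quad A_7\,[15],\quad M_{22}\,[22],
$$
$$
M_{23}\,[23],\quad M_{24}\,[24],\quad \mathrm{PSL}_2(8)\,[28],\quad \mathrm{HS}\,[176],\quad \mathrm{Co}_3\,[276].
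$$

Condition (3) excludes all primes $p\geq5$: the inequality $n>pm$ leaves only $\mathrm{HS}$ with $p=11$, and there $11\nmid|G_\omega|$. Apart from (d) and (e), the cases that remain are in the table below. Each row exhibits a subgroup with an orbit of length divisible by $pm$, contrary to Lemma 1. The element orders and subgroups used are standard [4].

| $T$ | $n$ | $pm$ | Witness |
|---|---|---|---|
| $M_{11}$, $M_{12}$ | 12 | 8 | An element of order 8 |
| $M_{12}$ | 12 | 9 | The stabiliser of three points, transitive on the other nine |
| $A_7$ | 15 | 9 | A Sylow 3-subgroup; see below |
| $M_{22}$ | 22 | 4 | An element of order 4 |
| $M_{24}$ | 24 | 16 | An octad stabiliser, transitive on the other 16 points |
| $M_{24}$ | 24 | 9 | The witness for $M_{12}$, inside a dodecad stabiliser |
| $\mathrm{HS}$ | 176 | 32 | A subgroup $2^4{:}A_6$; see below |
| $\mathrm{Co}_3$ | 276 | 8 or 9 | An element of order 8 or 9 |

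The group $A_7$ has index 8 in $\mathrm{PSL}_4(2)$, acting on the same 15 points. It therefore contains a Sylow 3-subgroup of that group. By §3.3, this Sylow subgroup has an orbit of length 9.

For $\mathrm{HS}$, fix two points $\alpha,\beta$ of the Steiner system $S(5,8,24)$. The subgroup $M_{22}$ of $\mathrm{HS}$ acts on $\Omega$ as $(M_{24})_{\alpha\beta}$ acts on the 176 octads containing $\alpha$ but not $\beta$. Take an octad $O$ containing both points. Its stabiliser in $M_{24}$ induces $A_8$ on $O$, with kernel $E\cong2^4$ regular on the other 16 points. So its stabiliser in $M_{22}$ is $J=E{:}A_6$.

Choose an octad $O'$ with $O\cap O'=\{\alpha,\gamma\}$ and $\gamma\ne\beta$. An involution of $E$ stabilising $O'$ would induce three transpositions on $O'$, whereas an octad stabiliser induces only even permutations on its octad. Thus $J_{O'}\cap E=1$. Since $J_{O'}$ fixes $\gamma$, it embeds in $A_5$. Hence $|J:J_{O'}|$ is divisible by $16\cdot6=96$, and so by 32.

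This completes the proof of Theorem A. ∎

## 4. Proofs of Theorems B and C

**Lemma 3.** *If $G$ has $(*)_p$ and $G_\omega\le M\le G$, then $M$ has $(*)_p$ on $\omega^M$.*

*Proof.* Every Sylow $p$-subgroup of $M$ has the form $P\cap M$, with $P$ a Sylow $p$-subgroup of $G$. For $\alpha\in\omega^M$ we have $G_\alpha\le M$. So $(P\cap M)_\alpha=P_\alpha$ is a Sylow $p$-subgroup of $G_\alpha=M_\alpha$. ∎

### Proof of Theorem C

Suppose that $G_B^B$ and $G^{\mathcal B}$ have $(*)_p$. For a $p$-subgroup $R$ and a point $\alpha$ in a block $B'$, Lemma 1 gives

$$|\alpha^R|=|R:R_{B'}|\,|R_{B'}:R_\alpha|\le|\mathcal B|_p\,|B|_p=m.$$

So $G$ has $(*)_p$. The assertion about $G_B^B$ is Lemma 3 with $M=G_B$. Finally, the regular action of $S_3$ has $(*)_2$, but its action on three blocks of size 2 does not. ∎

### Proof of Theorem B

We begin with the converse. A transitive group of $p$-power degree has $(*)_p$ by Lemma 1. In case 3 with $p\nmid|K|$, every $p$-subgroup of $G$ lies in a product of $k$ Sylow $p$-subgroups of $H$. Its orbits therefore have length at most $|\Delta|_p^k=m$, and Lemma 1 applies again.

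Now let $G$ be primitive with $(*)_p$, where $p\mid n$. A minimal normal subgroup $N$ is transitive, so $G=NG_\omega$. If $N$ is abelian, we are in case 2. Otherwise $N=T_1\times\dots\times T_k$, where the $T_i$ are nonabelian simple groups permuted transitively by $G_\omega$. Put

$$T=T_1,\qquad A=N_{G_\omega}(T),\qquad \Delta=\omega^T,$$

and let $H$ be the group induced by $TA$ on $\Delta$.

Since $N$ is transitive, $p$ divides $|T|$. Also $T$ does not fix $\omega$, since otherwise every $T_i$ would. So $T$ acts faithfully on $\Delta$, and we regard it as a normal subgroup of $H$. The subgroup $N_G(T)\ge N$ is transitive, so it has $(*)_p$, and its point stabiliser is $A$. By Lemma 3, $H$ has $(*)_p$.

**Step 1: $C_H(T)$ is intransitive on $\Delta$.** Two commuting transitive groups are both regular. So if $C_H(T)$ were transitive, we could identify $\Delta$ with $T$ in such a way that $H$ contains all left and right multiplications. Take distinct Sylow $p$-subgroups $S,S'$ of $T$. The maps $x\mapsto sxs'$, for $s\in S$ and $s'\in S'$, form a $p$-subgroup of $H$. Its orbit $SS'$ has length greater than $|S|=|\Delta|_p$, contrary to Lemma 1.

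**Step 2: $N_\omega$ is a direct product, and $H$ is primitive and almost simple.** Let $D$ be the projection of $N_\omega$ to $T$. Suppose $D=T$. Then for each $t\in T$ there is $c\in T_2\cdots T_k$ with $tc\in N_\omega\le A$. This element $c$ lies in $TA$, centralises $T$, and maps $\omega^t$ to $\omega$. That contradicts Step 1. So $D$ is a proper $A$-invariant subgroup of $T$.

We now use the usual maximality argument from proofs of the O'Nan–Scott theorem. Choose $g_i\in G_\omega$ with $T^{g_i}=T_i$ and $g_1=1$. Then

$$
g_i\,g\,g_j^{-1}\in A\quad\text{whenever } g\in G_\omega\text{ and }T_i^g=T_j. \tag{6}
$$

Let $E$ be any $A$-invariant subgroup with $D\le E<T$, and put $\widehat E=\prod_iE^{g_i}$. Then $N_\omega\le\widehat E<N$, and $G_\omega$ normalises $\widehat E$ by (6). Since $\widehat EG_\omega\cap N=\widehat E$, the maximality of $G_\omega$ forces $\widehat E=N_\omega$. Hence $E=D$, and

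$$
N_\omega=D^{g_1}\times\dots\times D^{g_k}. \tag{7}
$$

If $A\le M<TA$, we may take $E=M\cap T$, and so $M=(M\cap T)A=DA=A$. Thus the point stabiliser $A$ is maximal in $TA$, and $H$ is primitive. Its intransitive normal subgroup $C_H(T)$ is therefore trivial, so $H$ is almost simple. If $k=1$, then $G=H$ and we are in case 1. Assume from now on that $k\ge2$.

**Step 3: the product action.** By (7), the map

$$\omega^{t_1\cdots t_k}\mapsto(\omega^{t_1},\dots,\omega^{t_k})\qquad(t_i\in T_i)$$

is a bijection from $\Omega$ to $\prod_i\omega^{T_i}$. Each $T_i$ acts only on the $i$th coordinate, and $G_\omega$ permutes the sets $\omega^{T_i}$. Identify $\Delta$ with $\omega^{T_i}$ by means of $g_i$. Then (6) shows that $G=NG_\omega\le H\wr K$ on $\Delta^k$, where $K$ is the group induced by $G$ on the factors $T_i$.

Suppose that $p\mid|K|$. Then a Sylow $p$-subgroup $P$ of $G$ contains an element $x$ that moves some coordinate $i$ to a coordinate $j\ne i$. Write $P\cap N=P_1\times\dots\times P_k$, where $P_\ell$ is a Sylow $p$-subgroup of $T_\ell$. By Lemma 1, the orbits of $P\cap N$ have length at least $m$ and those of $P$ have length at most $m$. So the two groups have the same orbits.

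Consequently, for every $\alpha\in\Delta^k$, the $j$th coordinate of $\alpha^x$ lies in the $P_j$-orbit of $\alpha_j$. But that coordinate depends only on $\alpha_i$. Fixing $\alpha_i$ and varying $\alpha_j$ shows that $P_j$ is transitive on $\Delta$. Hence $|\Delta|$ is a power of $p$, and case 3 holds. ∎
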